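# Bott–Chern currents of coherent sheaves: order zero and integer multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng and Wulcan represented the de Rham Chern classes of a coherent sheaf with a finite locally free resolution by currents on its support. For every coherent sheaf on every complex manifold, we construct such currents that are real, of pure bidegree and of order zero. They are limits of smooth Chern forms and have explicit Green forms. For globally bounded sheaves, in particular on compact manifolds, they define canonical Bott–Chern classes with supports. Their Lelong numbers, in every degree and at every point, are integers that depend only on the sheaf. We also show that the original Lärkäng–Wulcan currents can have arbitrarily large order, which answers a question of those authors.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n$, not necessarily compact or Kähler. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

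A *Chern polynomial* of degree $k$, where $1\le k\le n$, is a real weighted homogeneous polynomial $\Phi$ of degree $k$ in $c_1,c_2,\dots$, or equivalently in $\mathrm{ch}_1,\mathrm{ch}_2,\dots$. It is *integral* if it has integer coefficients in the $c_j$. Let $\kappa(\Phi)$ be the coefficient of the monomial $\mathrm{ch}_k$. Thus $\kappa(c_k)=(-1)^{k-1}(k-1)!$, and $\kappa$ vanishes on products.

### 1.1. Previous results

Let $\mathcal F$ be a coherent sheaf of positive codimension with a finite locally free resolution. Lärkäng and Wulcan [LW] represent the de Rham class $\Phi(\mathcal F)$ by a pseudomeromorphic current on $\operatorname{supp}\mathcal F$ that is a limit of Chern forms. They compute it for $k\le\operatorname{codim}\mathcal F$. They leave open whether it has order zero, and note that their method does not seem to reach Bott–Chern cohomology. The strongest related results that I know are the following.

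* Kaufmann, Lärkäng and Wulcan [KLW] remove the global resolution. They also prove independence of choices modulo $d$ of a current on the support. Their results are in de Rham cohomology. Han [H] adapts [LW] to cohesive modules and raises questions about superconnection currents for them.
* For compact $X$, Wu [W, Proposition 1] shows that the Bott–Chern character of $\mathcal F$ has some normal representative on $\operatorname{supp}\mathcal F$, and identifies the lowest class. The proof uses dévissage and Riemann–Roch. It does not produce a limit of Chern forms.
* For resolutions of vector bundles on submanifolds, Bismut [Bi] and Bismut–Gillet–Soulé [BGS] prove convergence and double transgression of superconnection Chern character forms. Cibotaru, Grandjean and Lawson [CGL, §11] remove the submanifold hypothesis, for global complexes of holomorphic vector bundles.
* Integer Lelong numbers are known for currents attached to an ideal, a single morphism, or a singular metric [ASWY, A, AL].

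### 1.2. Cohesive modules

A *cohesive module* is a smooth graded vector bundle $E=\bigoplus E^j$ of finite rank with an operator
$$A''=v_0+\nabla''+v_2+v_3+\cdots,\qquad (A'')^2=0.$$
Here $\nabla''$ is a degree-preserving $(0,1)$-connection and $v_i\in A^{0,i}(X,\operatorname{End}^{1-i}E)$. It is a *model* of a complex $\mathcal F$ of $\mathcal O_X$-modules if $(\mathcal A^{0,\bullet}(E),A'')\simeq\mathcal F$ in the derived category. A finite locally free resolution is a model. The support of $\mathcal F$ means the support of its cohomology.

For a superconnection $A$, put
$$\mathrm{ch}(A)=\sum_k(2\pi i)^{-k}\big[\operatorname{Str}e^{-A^2}\big]_{2k}.$$
This form is closed and represents $\mathrm{ch}(E^+)-\mathrm{ch}(E^-)$ in de Rham cohomology [Q1]. We use Hironaka's theorems and three further facts.

**(F1)** [Bl, §4; BSW, Ch. 5] Locally, $A''$ is conjugate to a holomorphic complex by an automorphism $1+g_1+g_2+\cdots$, with $g_i\in A^{0,i}(\operatorname{End}^{-i}E)$. In particular, $v_0$ is a holomorphic matrix in suitable smooth local frames of the $E^j$, and $(E,v_0)$ is pointwise exact off $\operatorname{supp}\mathcal F$.

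**(F2)** [Bl, Theorem 4.3; CHL, Theorem 8.3] The homotopy category of cohesive modules is equivalent, as a triangulated category, to the derived category of *globally bounded* perfect complexes. These are the complexes that are locally quasi-isomorphic to finite free complexes, with uniform bounds on ranks and degrees. Every coherent sheaf is globally bounded on each relatively compact open set.

**(F3)** [Qi; BSW, Chs. 7–8] A Hermitian metric $h=\bigoplus h^j$ determines an adjoint $A'=v_0^*+\nabla'+v_2^*+\cdots$. Here $\nabla=\nabla'+\nabla''$ is unitary, $v_0^*$ is the usual adjoint, and $v_i^*$ depends conjugate-linearly on $v_i$. The form $\mathrm{ch}(E,h)=\mathrm{ch}(A'+A'')$ is a sum of closed real $(k,k)$-forms. Its class is the Bott–Chern character of $\mathcal F$.

Write $\Phi(E,h)$ for $\Phi$ evaluated on the components of $\mathrm{ch}(E,h)$.

### 1.3. Results

For an analytic set $Z\subset X$, put
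$$H^{k,k}_{BC,Z}(X)=\frac{\{\text{closed }(k,k)\text{-currents supported in }Z\}}{dd^c\{(k-1,k-1)\text{-currents supported in }Z\}}.$$
The Lelong number of a $(k,k)$-current $T$ of order zero is, when the limit exists,
$$\nu(T,x)=\lim_{r\to0}r^{-2(n-k)}\int_{|z|<r}T\wedge(dd^c|z|^2)^{n-k},$$
where $z$ are coordinates centred at $x$.

**Theorem A.** *Let $(E,A'',h)$ be a Hermitian model of $\mathcal F$, and let $Z\supset\operatorname{supp}\mathcal F$ be analytic ($Z=X$ is allowed). Put $h_t=\bigoplus t^jh^j$ for $t\ge1$. Let $\Phi$ be a Chern polynomial of degree $k$.*

1. *The forms $\Phi(E,h_t)$ have locally uniformly bounded mass. As $t\to\infty$ they converge to a closed, real, pseudomeromorphic $(k,k)$-current $T_\Phi$ of order zero, supported in $Z$.*

2. *There are explicit locally integrable forms $G_t$, smooth off $Z$, such that*
$$dd^cG_t=\Phi(E,h_t)-T_\Phi .$$
*On each compact set, $\|G_t\|_{L^1}=O(t^{-\delta})$ for some $\delta>0$. In particular, $T_\Phi$ represents $\Phi(\mathcal F)$ in Bott–Chern cohomology.*

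3. *The class $\Phi^Z(\mathcal F)$ of $T_\Phi$ in $H^{k,k}_{BC,Z}(X)$ is independent of the model and the metric. For a distinguished triangle $\mathcal F'\to\mathcal F\to\mathcal F''$ of globally bounded perfect complexes supported in $Z$, we have $\Phi^Z(\mathcal F)=\Phi^Z(\mathcal F'\oplus\mathcal F'')$. In particular, $\mathrm{ch}^Z_k$ is additive.*

4. *The number $\nu(T_\Phi,x)$ exists at every $x$. There is a unique decomposition*
$$T_\Phi=\sum_i m_i[Z_i]+T',$$
*where the $Z_i$ form a locally finite family of irreducible subvarieties of codimension $k$, and $T'$ has no mass on analytic sets of codimension at least $k$. The numbers $\nu(T_\Phi,x)$ and the cycle $\sum m_iZ_i$ depend only on $\Phi$ and the local isomorphism class of $\mathcal F$. If $\Phi$ is integral, all $\nu(T_\Phi,x)$ and all $m_i$ are integers.*

5. *An irreducible component of $\operatorname{supp}\mathcal F$ of codimension $k$ occurs in this cycle with coefficient $\kappa(\Phi)\sum_j(-1)^jl_j$, where $l_j$ is the generic length of $\mathcal H^j(\mathcal F)$ along it. Hence $T_\Phi=0$ if $k<\operatorname{codim}\mathcal F$. If $k=\operatorname{codim}\mathcal F$, then $T_\Phi$ is $\kappa(\Phi)$ times the codimension $k$ part of the fundamental cycle.*

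**Theorem B.** *Let $\mathcal F$ be any coherent sheaf on $X$, and let $Z=\operatorname{supp}\mathcal F$. There are smooth closed forms $\Phi_t$, a current $T_\Phi$ and forms $G_t$ on all of $X$ satisfying (1), the equation and estimate in (2), (4) and (5), with $\Phi_t$ in place of $\Phi(E,h_t)$. On every relatively compact open set $U$, the current $T_\Phi$ represents $\Phi^{Z\cap U}(\mathcal F|_U)$.*

These restrictions determine the de Rham class on $X$. If $\mathcal F$ is not globally bounded, I do not claim that they determine the Bott–Chern class on $X$.

**Theorem C.** *For every $m\ge1$, the sheaf $\mathcal O_{\mathbb C^2}/(z^m)$ has a Hermitian free resolution whose Lärkäng–Wulcan current $c_2^{\mathrm{Res}}$, formed with the Chern connections, has order exactly $m-1$.*

Theorems A and B strengthen [LW, Theorems 1.1 and 1.4]. Theorem C shows that the currents of [LW] had to be replaced to obtain order zero.

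When $E$ is a global holomorphic complex and $\Phi=\mathrm{ch}_k$, the existence of the limit and its double transgression are due to [Bi, BGS, CGL]. The new results are the extension to all coherent sheaves and Chern polynomials, parts (3) and (4), and Theorem C.

The method uses Quillen's extension of superconnection forms to a Grassmannian [Q2], as [CGL] does, together with the graph construction of [BFM]. The graph construction is needed only locally, where (F1) makes it holomorphic. The forms are global, so their local limits agree automatically.

## 2. Superconnections and graphs

In this section $E=E^+\oplus E^-$ is a Hermitian superbundle on a smooth manifold $M$, with grading operator $\tau$. Let $\mathbb B$ be a superconnection with no term of form degree zero.

For an odd self-adjoint endomorphism $V$, put $S=(1+V^2)^{-1}$. The orthogonal projection onto the graph of $V:E^+\to E^-$ is
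$$\Pi(V)=VS+\tau S+\tfrac12(1-\tau).\tag{2.1}$$

The first lemma is essentially Quillen's [Q2]. We prove it in the form needed here, with higher terms allowed in $\mathbb B$.

**Lemma 1.** *To each smooth subbundle $\xi\subset E$ of rank $\operatorname{rk}E^+$ one can attach a smooth closed form $\omega(\xi)$ representing $\mathrm{ch}(\xi)-\mathrm{ch}(E^-)$, such that $\omega(\xi)=\mathrm{ch}(\mathbb B+V)$ on any open set where $\xi$ is the graph of $V|_{E^+}$.*

*Proof.* Pull back $E$ and $\mathbb B$ to the Grassmann bundle $\mathrm{Gr}\to M$ of subspaces of dimension $\operatorname{rk}E^+$. The graphs form a dense open subset, on which there is a tautological $V$. Taking even and odd parts in (2.1) shows that $S$ and $VS$ extend smoothly to $\mathrm{Gr}$. Hence so does
$$R=(V-i)^{-1}=VS+iS.$$

In a local orthonormal graded frame write $\mathbb B=d+B$, and put $A=\mathbb B+V$. Then
$$A^2=V^2+dV+BV+VB+dB+B^2.$$
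Since $\tau R^*\tau=-R$, the sign rule for moving $R^*$ past a one-form gives
$$R^*(dV)R=-\sum_a dx_a\otimes R(\partial_aV)R=dR.$$
Also $VR=1+iR$. Therefore
$$L:=R^*(A^2-V^2)R=dR+R^*B(1+iR)+(1-iR^*)BR+R^*(dB+B^2)R$$
extends smoothly to $\mathrm{Gr}$. All its terms have positive form degree.

We have $R^*(w-1-A^2)R=wS-1-L$. Let $\gamma$ be the positively oriented boundary of the sector $|\arg w|\le\pi/4$. The spectrum of $1+A^2$ lies in $[1,\infty)$, so
$$e^{-A^2}=\frac1{2\pi i}\int_\gamma e^{1-w}\,R\,(wS-1-L)^{-1}R^*\,dw.\tag{2.2}$$
For $w\in\gamma$ and every self-adjoint $S$, we have $\|(wS-1)^{-1}\|\le\sqrt2$. The expansion of $(wS-1-L)^{-1}$ in powers of $L$ is finite. So this inverse is smooth on $\mathrm{Gr}$, and each of its derivatives grows at most polynomially in $|w|$, locally uniformly. Since $e^{-w}$ decays exponentially on $\gamma$, formula (2.2) extends $\mathrm{ch}(A)$ to a smooth form $\omega$ on $\mathrm{Gr}$. It is closed by density.

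Define $\omega(\xi)$ as the pull-back of $\omega$ by the section $\xi$. By (2.2), this construction is additive in direct sums, and it gives zero if $R=0$.

To find the class, let $F^+$ be a copy of $\xi$ and $F^-$ a copy of $E^+$, with any connections. The subbundle $F^-\subset F=F^+\oplus F^-$ has $R=0$, so $\omega(\xi\oplus F^-)=\omega(\xi)$. Inside $E\oplus F$, first rotate $\xi$ onto its copy $F^+$, and then rotate $F^-$ onto $E^+$. This is a homotopy from $\xi\oplus F^-$ to $E^+\oplus F^+$, the graph of zero. Hence $\omega(\xi)$ represents
$$\mathrm{ch}(E^+\oplus F^+)-\mathrm{ch}(E^-\oplus F^-)=\mathrm{ch}(\xi)-\mathrm{ch}(E^-).\qquad\square$$

The extension statement in the next lemma is a version of the argument with chain equations in [CGL, §11].

**Lemma 2.** *Let $a$ be a smooth odd endomorphism with $a^2=0$, defined on a dense open subset of $M$. Suppose that the graphs of its components $a^\pm:E^\pm\to E^\mp$ extend to smooth subbundles $\Gamma^\pm\subset E$ over $M$. Then $\mathrm{ch}(\mathbb B+a+a^*)$ extends to a smooth closed form on $M$ representing $\mathrm{ch}(\Gamma^+)-\mathrm{ch}(\Gamma^-)$.*

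*Proof.* Put $V_\pm=a^\pm+(a^\pm)^*$. The projections $\Pi(V_+)$ and $\Pi(V_-)$ have images $\Gamma^+$ and $(\tau\Gamma^-)^\perp$. Thus $\Delta_\pm=\Pi(V_\pm)-\Pi(0)$ extend smoothly.

Since $a^2=0$, we have $V_+V_-=V_-V_+=0$. Hence $f(V_++V_-)=f(V_+)+f(V_-)-f(0)$ for every function $f$. By (2.1),
$$\Pi(a+a^*)=\Pi(0)+\Delta_++\Delta_-.$$
This projection extends smoothly, and Lemma 1 applies to its image $\xi$.

Let $e_\theta$ be the orthogonal projection of $\mathbb C^2$ onto the line through $(\cos\theta,\sin\theta)$. The same argument on $E\otimes\mathbb C^2$ gives
$$\Pi(V_+\otimes e_0+V_-\otimes e_\theta)=\Pi(0)\otimes1+\Delta_+\otimes e_0+\Delta_-\otimes e_\theta.$$
For $0\le\theta\le\pi/2$, the right side is a homotopy of projections on all of $M$. It joins $\xi\oplus E^+$ to $\Gamma^+\oplus(\tau\Gamma^-)^\perp$. Therefore $\mathrm{ch}(\xi)-\mathrm{ch}(E^-)=\mathrm{ch}(\Gamma^+)-\mathrm{ch}(\Gamma^-)$. $\square$

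## 3. Admissible forms

Fix $Z$, and let $u$ be the coordinate on $\mathbb C$. Call a smooth form $\alpha$ on $X\times\mathbb C^*$ *admissible* if it has the following three properties.

* It is invariant under rotations of $u$.
* It extends smoothly across $(X\setminus Z)\times\{0\}$ and vanishes there to infinite order.
* Each point of $X$ has a neighbourhood $U$ with a proper modification $W\to U\times\mathbb C$, biholomorphic over $U\times\mathbb C^*$, such that $W$ is smooth and $\alpha$ extends to a smooth form $\tilde\alpha$ on $W$.

We call $W$ a *desingularization* of $\alpha$ and write $p:W\to U$ for the projection. It is proper on $\{|u|\le1\}$.

After shrinking $U$, any two such modifications are dominated by a third. We may also assume that
$$\operatorname{div}u=\sum_Y\mu_YY$$
has smooth components $Y$. In particular, admissible forms make up a bigraded algebra, stable under $\partial$, $\bar\partial$ and multiplication by smooth forms on $X$.

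Write $\alpha\sim\beta$ if $\alpha-\beta=dd^c\sigma$ with $\sigma$ admissible. Let $\alpha_t$ be the restriction of $\alpha$ to $X\times\{t^{-1/2}\}$.

**Lemma 3.** *Let $\alpha$ be admissible. The forms $\alpha_t$, $t\ge1$, have locally uniformly bounded mass. They converge to a pseudomeromorphic current $\alpha_\infty$ of order zero, supported in $Z$. Locally,*
$$\alpha_\infty=\sum_Y\mu_Y\,p_*(\tilde\alpha\wedge[Y]).\tag{3.1}$$
*Suppose also that $\alpha$ is closed and of bidegree $(k,k)$, and define the fibre integral*
$$G_t=\int_{u\in\mathbb C}g_t\,\alpha,\qquad g_t=\log^+\frac1{t|u|^2}.\tag{3.2}$$
*Then $G_t$ is locally integrable and smooth off $Z$, and $dd^cG_t=\alpha_t-\alpha_\infty$. On each compact set, $\|G_t\|_{L^1}=O(t^{-\delta})$ for some $\delta>0$.*

*Proof.* For $|c|^2=1/t$ we have $\alpha_t=p_*(\tilde\alpha\wedge[u=c])$. As $c\to0$, the plurisubharmonic functions $\log|u-c|^2$ converge to $\log|u|^2$ in $L^1_{\mathrm{loc}}(W)$. By Poincaré–Lelong, the positive currents $[u=c]$ converge to $[\operatorname{div}u]$, with locally bounded mass. This gives the mass bound and (3.1).

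The support statement follows from the second condition of admissibility. Since $p$ is a modification followed by a projection, (3.1) is pseudomeromorphic by the definition in [AW, §2.1].

Next, $0\le g_t\le\delta^{-1}t^{-\delta}|u|^{-2\delta}$. On a compact subset of $W$, the function $|u|^{-2\delta}$ is integrable for small $\delta>0$. Fubini's theorem now gives the integrability of $G_t$ and the estimate. Smoothness off $Z$ follows by differentiating under the integral.

Finally, Jensen's formula says that $g_t+\log|u|^2$ is the mean of $\log|u-c|^2$ over the circle $|c|^2=1/t$. Thus, on $W$,
$$dd^cg_t=\frac1{2\pi}\int_0^{2\pi}[u=t^{-1/2}e^{i\theta}]\,d\theta-[\operatorname{div}u].\tag{3.3}$$
Multiply by $\tilde\alpha$, which is $\partial$- and $\bar\partial$-closed, and push forward. $\square$

The map $\alpha\mapsto\alpha_\infty$ commutes with $\partial$ and $\bar\partial$. So equivalent closed $(k,k)$-forms have limits with the same class in $H^{k,k}_{BC,Z}(X)$.

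**Lemma 4.** *Let $\alpha$ be a closed admissible $(k,k)$-form with $k\le n$. Then $\alpha_\infty$ has a Lelong number at every point, and a unique decomposition $\sum m_i[Z_i]+T'$ as in Theorem A(4). The Lelong numbers and the $m_i$ vanish if $\alpha\sim0$. They are integers if, near each point of $X$, there is a desingularization on which $\tilde\alpha$ has integral de Rham class.*

*Proof.* Put $q=n-k$ and consider one term of (3.1). The image $p(Y)$ is an irreducible analytic set.

* If $\dim p(Y)<q$, test forms of bidegree $(q,q)$ pull back to zero on $Y$. The term vanishes.
* If $\dim p(Y)=q$, fibre integration shows that the term is $\mu_Y\big(\int_F\tilde\alpha\big)[p(Y)]$. Here $F$ is a general fibre of $p|_Y$, a compact complex manifold of dimension $k$.
* If $\dim p(Y)>q$, an analytic set of dimension at most $q$ has preimage of measure zero in $Y$. The term has no mass on such a set.

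This gives the decomposition locally. It is unique, as one sees by restricting to subvarieties of dimension $q$. Hence it is global.

If $q=0$, the Lelong number is the mass at $x$:
$$\nu(\alpha_\infty,x)=\sum_{p(Y)=\{x\}}\mu_Y\int_Y\tilde\alpha.\tag{3.4}$$

Suppose $q>0$. Components with $p(Y)=\{x\}$ contribute nothing. Replace each other $Y$, near its fibre over $x$, by a smooth modification on which the coordinates $z$ generate the ideal of a divisor $D_Y$. This divisor is compact, and possibly empty. We have
$$dd^c\log|z|^2=[D_Y]+\lambda_Y,$$
where $\lambda_Y$ is smooth and represents $c_1(\mathcal O(-D_Y))$. For small $r$,
$$r^{-2q}\int_{|z|<r}\tilde\alpha\wedge(dd^c|z|^2)^q=\int_{D_Y}\tilde\alpha\wedge\lambda_Y^{q-1}+\int_{|z|<r}\tilde\alpha\wedge\lambda_Y^q.$$
Indeed, if $r$ is a regular value of $|z|$, Stokes' theorem identifies both sides with
$$\int_{|z|=r}\tilde\alpha\wedge d^c\log|z|^2\wedge\lambda_Y^{q-1}.$$
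The other values of $r$ follow by Sard's theorem and left continuity. Letting $r\to0$ gives
$$\nu(\alpha_\infty,x)=\sum_{p(Y)\ne\{x\}}\mu_Y\int_{D_Y}[\tilde\alpha]\cdot c_1(\mathcal O(-D_Y))^{q-1}.\tag{3.5}$$
This expression is independent of the coordinates.

Thus each $m_i$ and each Lelong number is the pairing of $[\tilde\alpha]$ with a class in $H_{2k}(W,\mathbb Z)$. This proves integrality. If $\alpha=dd^c\sigma$ with $\sigma$ admissible, use a desingularization of $\sigma$. There $\tilde\alpha$ is exact, so all the pairings vanish. $\square$

## 4. Proof of Theorem A

### 4.1. Convergence and integrality

Let $N$ act on $E^j$ as multiplication by $j$. On $X\times\mathbb C^*$ consider the cohesive module
$$u^{-N}(A''+\bar\partial_u)u^N=u^{-1}v_0+(\nabla''+\bar\partial_u)+uv_2+u^2v_3+\cdots,\tag{4.1}$$
with the pulled-back metric $h$. Let $\Omega_E$ be its Chern character form. By (F3), it is a sum of closed real $(k,k)$-forms.

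For fixed $u$ with $t=|u|^{-2}$, the map $u^{-N}$ is an isometric isomorphism from $(E,A'',h_t)$ onto the restriction of (4.1). Hence $(\Omega_E)_t=\mathrm{ch}(E,h_t)$.

**Proposition 5.** *The form $\Omega_E$ is admissible. Locally it has a desingularization on which the graph of $v_0/u:E^j\to E^{j+1}$ extends to a subbundle $\Gamma^j$ for every $j$. There $\tilde\Omega_E$ represents $\mathrm{ch}(\Gamma)$, where $\Gamma=\sum(-1)^j\Gamma^j$.*

*Proof.* A rotation of $u$ conjugates (4.1) by a constant unitary operator $e^{-i\theta N}$. So $\Omega_E$ is rotation invariant.

The total superconnection of (4.1) is $\mathbb B+a+a^*$, where $a=v_0/u$ satisfies $a^2=0$, and
$$\mathbb B=\nabla+d_u+\sum_{i\ge2}\big(u^{i-1}v_i+\bar u^{i-1}v_i^*\big).$$
The superconnection $\mathbb B$ is smooth across $u=0$.

Over a compact subset of $X\setminus Z$, exactness gives
$$(a+a^*)^2=|u|^{-2}(v_0v_0^*+v_0^*v_0)\ge c|u|^{-2}$$
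for some $c>0$. The remaining curvature terms have positive form degree. They and their derivatives grow at most polynomially in $1/|u|$. The finite Duhamel expansion therefore bounds each derivative of $\Omega_E$ by $C|u|^{-M}e^{-c/|u|^2}$ for small $u$. This proves vanishing to infinite order.

Choose smooth frames over $U$ in which $v_0$ is holomorphic, using (F1). The graph of $v_0/u$ on $E^j$ is the image of the holomorphic matrix $\binom{u\,\mathrm{Id}}{v_0}$. Its maximal minors have no common zero where $u\ne0$. After shrinking $U$, principalize these ideals of minors by a modification $W\to U\times\mathbb C$ that is biholomorphic over $u\ne0$. The Plücker maps then extend to $W$. Hence the graphs extend to smooth subbundles $\Gamma^j$ of $p^*E$. Apply Lemma 2 on $W$. $\square$

Apply Lemma 3 to $\alpha=\Phi(\Omega_E)$. This proves (1) and (2), with $T_\Phi=\alpha_\infty$ and with $G_t$ given by (3.2).

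By Proposition 5, $[\tilde\alpha]=\Phi(\Gamma)$. This class is integral when $\Phi$ is integral. Lemma 4 therefore proves (4), apart from independence of choices. Formulas (3.4) and (3.5) compute the Lelong numbers as intersection numbers.

### 4.2. Independence of choices

**Proposition 6.** *If $E$ and $E'$ are Hermitian models of $\mathcal F$, then $\Omega_E\sim\Omega_{E'}$.*

*Proof.* **Step 1: contractible modules.** If $K$ is contractible, its differential $v_0$ is pointwise exact. So $\Omega_K$ is smooth on $X\times\mathbb C$ and vanishes to infinite order along $u=0$. Put $\phi(x,u,s)=(x,su)$ and
$$\sigma=\int_{s\in\mathbb C}\log^+\frac1{|s|^2}\;\phi^*\Omega_K.$$
This form is smooth on $X\times\mathbb C$, rotation invariant, and vanishes to infinite order along $u=0$. So it is admissible. Formula (3.3) in the variable $s$, together with rotation invariance, gives $dd^c\sigma=\Omega_K$. Hence $\Omega_K\sim0$.

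**Step 2: isomorphic modules.** Use the component of form degree zero of the isomorphism to identify the underlying bundles. We then have two metrics $h,h'$ and two operators $A''$ and $gA''g^{-1}$, where $g-1$ has positive form degree.

Choose a smooth function $\rho:\mathbb P^1\to[0,1]$ with $\rho(0)=0$ and $\rho(\infty)=1$. On $X\times\mathbb P^1$ put
$$\hat g=1+\rho(g-1),\qquad \hat A''=\hat g(A''+\bar\partial_{\mathbb P^1})\hat g^{-1},\qquad \hat h=(1-\rho)h+\rho h'.$$
The operator $\hat g$ is invertible because $g-1$ is nilpotent. We obtain a Hermitian cohesive module $\hat E$ that restricts to $E$ at $0$ and to $E'$ at $\infty$.

Its component of form degree zero is $v_0$, which does not depend on $s\in\mathbb P^1$. If $W$ is as in Proposition 5, Lemma 2 therefore shows that $\Omega_{\hat E}$ is smooth on the product $W\times\mathbb P^1$. It follows that
$$\sigma=\int_{\mathbb P^1}\log|s|^2\,\Omega_{\hat E}$$
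is smooth on $W$. It inherits the other two conditions of admissibility from $\Omega_{\hat E}$. By Poincaré–Lelong, $dd^c\sigma=\Omega_E-\Omega_{E'}$.

**Step 3: the general case.** By (F2) there is a homotopy equivalence $f:E\to E'$. Its mapping cylinder is isomorphic to $E'\oplus\operatorname{Cone}(\mathrm{id}_E)$. The cylinder is also the cone of a morphism $\operatorname{Cone}(f)[-1]\to E$. That morphism is null-homotopic, since $\operatorname{Cone}(f)$ is contractible. Thus there is an isomorphism of cohesive modules
$$E\oplus\operatorname{Cone}(f)\cong E'\oplus\operatorname{Cone}(\mathrm{id}_E).$$
Give both sides direct sum metrics and apply Steps 1 and 2. $\square$

Admissible forms make up an algebra, and the components of $\Omega_E$ and $\Omega_{E'}$ are $\partial$- and $\bar\partial$-closed. Hence $\Phi(\Omega_E)\sim\Phi(\Omega_{E'})$. This proves the first assertion of (3). Applied on small open sets, together with Lemma 4, it also completes the proof of (4).

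### 4.3. Distinguished triangles

Let $f:E\to E'$ be a closed morphism of degree zero between cohesive modules that are exact off $Z$. By (F2), it suffices to show that $\operatorname{Cone}(f)$ and $E[1]\oplus E'$ have the same class $\Phi^Z$.

On $X\times\mathbb P^1$, multiply $f$ by a section of $\mathcal O(1)$ vanishing only at $0$. Let $\hat E$ be the cone of the resulting morphism $E\to E'\otimes\mathcal O(1)$, with any metric. It is exact off $Z\times\mathbb P^1$. Its restrictions at $0$ and $\infty$ are isomorphic to $E[1]\oplus E'$ and $\operatorname{Cone}(f)$.

Let $\hat\Phi$ and $\hat G$ be its Chern form and its Green form (3.2) at $t=1$. For $b\in\{0,\infty\}$, let $\Phi^b$, $G^b$ and $T^b$ be the Chern form, Green form and limit current of the restricted module. Off $Z\times\mathbb P^1$, the form $\hat G$ is smooth, satisfies $dd^c\hat G=\hat\Phi$, and restricts to $G^b$.

Put $\ell=\log|s|^2$. We claim that $\ell\hat G$, $\partial\ell\wedge\hat G$ and $\bar\partial\ell\wedge\hat G$ are locally integrable on $X\times\mathbb P^1$. On a desingularization of $\Omega_{\hat E}$, the functions $g_1$ and $\ell$ belong to $L^r_{\mathrm{loc}}$ for every finite $r$. Also $d\ell\in L^r_{\mathrm{loc}}$ for some $r>1$, since locally $\ell$ or $-\ell$ is plurisubharmonic. The claim follows from Hölder's inequality and Fubini's theorem.

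We can therefore define a current on $X\times\mathbb P^1$ by
$$C=\frac i{2\pi}\Big(\partial\bar\partial(\ell\hat G)-\partial(\bar\partial\ell\wedge\hat G)+\bar\partial(\partial\ell\wedge\hat G)\Big).$$
It satisfies $dd^cC=0$. Off $Z\times\mathbb P^1$, the Leibniz rule gives $C=\ell\hat\Phi-dd^c\ell\wedge\hat G$. Hence
$$\Psi=(\mathrm{pr}_X)_*(\ell\hat\Phi-C)-G^0+G^\infty$$
is supported in $Z$. Finally,
$$dd^c\Psi=(\Phi^0-\Phi^\infty)-(\Phi^0-T^0)+(\Phi^\infty-T^\infty)=T^0-T^\infty.$$
This completes the proof of (3).

### 4.4. The fundamental cycle

Work in a small polydisc $U$ around a general point of a component of $\operatorname{supp}\mathcal F$ of codimension $k$. We may take
$$Z=\operatorname{supp}\mathcal F=\{z_1=\dots=z_k=0\}.$$
We may also assume that the finitely many nonzero sheaves $\mathcal I_Z^a\mathcal H^j/\mathcal I_Z^{a+1}\mathcal H^j$ are free over $\mathcal O_Z$.

A triangle stays distinguished when the same summand is added to its first two terms. We can thus apply (3) repeatedly, first to the truncations of $\mathcal F$ and then to these filtrations. This gives
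$$\Phi^Z(\mathcal F)=\Phi^Z\Big(\bigoplus_j\mathcal O_Z[-j]^{\oplus l_j}\Big).$$

For the complex $\mathcal O\xrightarrow{z}\mathcal O$ in degrees $-1,0$, with standard metrics, expanding the exponential gives the Chern character form $te^{-t|z|^2}dd^c|z|^2$. The Koszul resolution of $\mathcal O_Z$ is a tensor product of $k$ such complexes. Its Chern character form is therefore
$$\bigwedge_{i=1}^k te^{-t|z_i|^2}dd^c|z_i|^2.$$
This form has pure degree $2k$ and tends to $[Z]$. Consequently
$$\Phi^Z(\mathcal F)=\kappa(\Phi)\sum_j(-1)^jl_j\,[Z]\quad\text{in }H^{k,k}_{BC,Z}(U).$$

The class of $[Z]$ in this group is nonzero. To see this, pair with $\chi(z_1,\dots,z_k)\beta$, where $\chi$ is a cutoff equal to $1$ near $0$, and $\beta$ is a compactly supported top-degree form of integral $1$ in the remaining variables. This test form is $dd^c$-closed near $Z$, and $[Z]$ takes the value $1$ on it.

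By (4), $T_\Phi$ is a constant multiple of $[Z]$ on $U$, so the constant is as claimed. Finally, if $k\le\operatorname{codim}\mathcal F$, the remainder $T'$ is supported on a set where it has no mass, so it vanishes. This proves (5) and completes the proof of Theorem A. $\square$

## 5. Proof of Theorem B

Choose an exhaustion $\emptyset=X_0\Subset X_1\Subset X_2\Subset\cdots$ of $X$. By (F2), $\mathcal F|_{X_j}$ has a Hermitian model. Let $\Omega_j$ be its admissible form.

We construct forms $\Omega'_j\sim\Omega_j$ over $X_j$, starting with $\Omega'_1=\Omega_1$. Given $\Omega'_j$, Proposition 6 yields an admissible form $\sigma_j$ over $X_j$ with
$$\Omega_{j+1}-\Omega'_j=dd^c\sigma_j.$$
We may take $\sigma_j$ to be a sum of real $(k,k)$-forms. Choose a real $\chi_j\in C_c^\infty(X_j)$ equal to $1$ on $X_{j-1}$, and put
$$\Omega'_{j+1}=\Omega_{j+1}-dd^c(\chi_j\sigma_j).$$
Then $\Omega'_{j+1}=\Omega'_j$ over $X_{j-1}$.

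The sequence thus stabilizes locally to an admissible form $\Omega$ on $X\times\mathbb C^*$, which is a sum of closed real $(k,k)$-forms. Over any relatively compact open set, $\Omega\sim\Omega_E$ for every Hermitian model $E$ of $\mathcal F$ there.

Put $\Phi_t=\Phi(\Omega)_t$ and $T_\Phi=\Phi(\Omega)_\infty$. Lemma 3 gives (1) and the global Green forms with their estimate. The equivalence $\Phi(\Omega)\sim\Phi(\Omega_E)$ identifies the class on relatively compact open sets. By Lemma 4, $T_\Phi$ has the same cycle and Lelong numbers as the current of a local model. This gives (4) and (5). $\square$

## 6. Comparison with the Lärkäng–Wulcan currents

### 6.1. Proof of Theorem C

On $\mathbb C^2$ with coordinates $(z,w)$, resolve $\mathcal O/(z^m)$ by
$$\varphi=\operatorname{diag}(z^m,1):E_1=\mathcal O^2\longrightarrow E_0=\mathcal O^2.$$
For a function $f$, put
$$H(f)=\begin{pmatrix}1&f\\ \bar f&1+|f|^2\end{pmatrix}.$$
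Give $E_0$ the metric $H(z)$ and $E_1$ the metric $H(|w|^2)$. The Chern connections $D_0,D_1$ have matrices $H^{-1}\partial H$, namely
$$\theta_0=\begin{pmatrix}0&dz\\0&0\end{pmatrix},\qquad 
\theta_1=\begin{pmatrix}-|w|^2&1-|w|^4\\1&|w|^2\end{pmatrix}\bar w\,dw.$$
The connection $D_0$ is flat.

Let $\chi_\epsilon=\chi(|z|^2/\epsilon)$, where $\chi$ vanishes near $0$ and equals $1$ near infinity. The construction [LW, (1.3)] leaves $D_0$ unchanged. In ordinary sign conventions, it replaces $D_1$ by $(1-\chi_\epsilon)D_1+\chi_\epsilon\varphi^{-1}D_0\varphi$. The new connection matrix is
$$\hat\theta=(1-\chi_\epsilon)\theta_1+\chi_\epsilon\eta,\qquad 
\eta=\begin{pmatrix}m/z&z^{-m}\\0&0\end{pmatrix}dz.$$

Let $\hat\Theta$ be its curvature. Since $\operatorname{tr}\hat\Theta=m\,d\chi_\epsilon\wedge dz/z$ has square zero, the second Chern form of $E_0-E_1$ is $-\frac1{8\pi^2}\operatorname{tr}\hat\Theta^2$. On $\mathbb C^2$ only the $(1,1)$-part of $\hat\Theta$ contributes to this form. That part is
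$$\bar\partial\hat\theta=\bar\partial\chi_\epsilon\wedge(\eta-\theta_1)+(1-\chi_\epsilon)\bar\partial\theta_1.$$
Both $\theta_1\wedge\bar\partial\theta_1$ and $(\bar\partial\theta_1)^2$ vanish, since they contain $dw$ twice. Hence
$$\begin{aligned}
\operatorname{tr}\hat\Theta^2&=2(1-\chi_\epsilon)\bar\partial\chi_\epsilon\wedge\operatorname{tr}(\eta\wedge\bar\partial\theta_1)\\
&=\bar\partial(2\chi_\epsilon-\chi_\epsilon^2)\wedge\Big(\frac1{z^m}-\frac{2m|w|^2}{z}\Big)dz\wedge d\bar w\wedge dw.
\end{aligned}$$
The function $2\chi-\chi^2$ is again a cutoff of the same kind. Letting $\epsilon\to0$ gives
$$c_2^{\mathrm{Res}}=\frac1{8\pi^2}\Big(\bar\partial\frac1{z^m}-2m|w|^2\,\bar\partial\frac1z\Big)\wedge dz\wedge dw\wedge d\bar w.$$
In the variable $z$, the current $\bar\partial(1/z^m)\wedge dz$ sends a test function $\psi$ to $\frac{2\pi i}{(m-1)!}\partial_z^{m-1}\psi(0)$. So $c_2^{\mathrm{Res}}$ has order exactly $m-1$. $\square$

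### 6.2. A multiplicity at an embedded point

Consider the example of [LW, §7], given near the origin of $\mathbb C^2$ by
$$\mathcal F=\mathcal O/(y^a,x^by^m),\qquad 0<m<a,\quad b\ge1.$$
Their current $c_2^{\mathrm{Res}}$ has mass $-b(2a-m)/2$ at the origin, which need not be an integer. For our currents, every model and every metric give
$$\nu(T_{c_2},0)=-ab.$$

To see this, use the resolution with maps $(-x^b,y^{a-m})^{\mathsf T}$ and $(y^a,x^by^m)$. Principalize the ideals $(u,y^a,x^by^m)$ and $(u,x^b,y^{a-m})$, and call their divisors $P$ and $Q$. Then $\mathcal O^3/\Gamma^{-1}\cong\mathcal O(-P)$ and $\Gamma^{-2}\cong\mathcal O(Q)$. Hence $c_2(\Gamma)=-P\cdot Q$.

Since $Q$ is compact, $P\cdot Q\cdot\operatorname{div}u=0$. Over a small neighbourhood of the origin, (3.4) therefore becomes
$$\nu(T_{c_2},0)=\sum_{Y\text{ noncompact}}\mu_Y\,P\cdot Q\cdot Y.$$
There are two contributions.

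* On the strict transform of $\{u=0\}$ we have $P=Q+m\operatorname{div}y$. This component contributes $Q^2=-b(a-m)$.
* On the components mapping onto $\{y=0\}$ we have $Q=\operatorname{div}x^b$. On a general slice $x=c$, the divisor $P$ is that of $(u,y^m)$. It has intersection number $0$ with $\operatorname{div}u$, and $m$ with the strict transform of $\{u=0\}$. So these components together contribute $-bm$.

The sum is $-ab$.
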